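# One unknotted fold curve suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hass proved that a closed connected surface of genus $g\ge1$ in $\mathbb R^3$ can be isotoped so that its fold curves form an unlink with at most $g$ components. We give a short proof that uses no 3-manifold topology and always produces a single unknotted fold curve. The proof writes down an upward-pointing vector field that is tangent to the surface along one circle, and then straightens the field. The same argument determines all possible fold sets within an isotopy class. We also give a short proof of Hass's second theorem, on the invariant $\delta$.

## 1. Introduction

All maps and isotopies are smooth. Write $\mathbb R^3=\mathbb R^2\times\mathbb R$, let $\pi$ be the projection to $\mathbb R^2$, and let $e=(0,0,1)$. A closed embedded surface $F\subset\mathbb R^3$ has a unit normal field $n$. Its *fold set* is the singular set of $\pi|_F$:
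$$\Sigma(F)=\{p\in F: e\in T_pF\}=\{p\in F: n(p)\cdot e=0\}.$$
As in [H], $F$ is *generic* if $\pi|_F$ is stable. Its singularities are then folds and cusps in general position, and $\Sigma(F)$ is a link whose components are the *fold curves*.

### Previous results

The main theorem of [H] is the following.

> **Theorem (Hass [H, Theorem 1]).** A closed connected surface $F\subset\mathbb R^3$ of genus $g\ge1$ can be isotoped so that its full collection of fold curves is an unlink with at most $g$ components.

Hass uses the Loop Theorem to compress $F$ to a union of spheres, and Alexander's theorem to standardize the spheres. He then rebuilds $F$ one handle at a time, tracking the fold curves with three models: basic spheres, pockets and band sums. He obtains a single fold curve when $F$ is built from one sphere by adding tubes [H, Corollary 4]. He observes that not every surface has this form, and asks whether the bound $g$ can be improved [H, §4.1, Question 1]. I know of no other proof of the theorem, and of no better bound, in the literature.

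### What is new

**Theorem 1.** *Every closed connected surface in $\mathbb R^3$ is isotopic to a generic surface whose fold set is a single circle bounding a disk in the surface. In particular, the fold set is an unknot.*

This contains Hass's theorem. It also answers his question with the best possible bound, because the fold set of a closed surface is never empty. The proof, in Section 2, does not use the Loop Theorem, Alexander's theorem, a handle decomposition, models of folds, or induction on the genus.

Section 3 shows that the same proof prescribes the whole fold set, in any dimension. Section 4 gives a short proof of the other principal result of [H]. Neither section is needed for Theorem 1.

### Related ideas

Extending a vector field with positive vertical component and integrating it to get an isotopy is the device behind Rourke and Sanderson's proof of the compression theorem [RS]. The idea that the tangency locus of a gradient-like field with the boundary of a manifold can be changed very freely appears in the work of Katz [K1], [K2, §3]. Our proof combines elementary forms of these two ideas.

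General $h$-principles for simplifying the singularities of projections of embeddings are due to Eliashberg and Mishachev; see [EM] and the history given there. Menasco and Nichols [MN] determine which curve systems on a sphere occur as fold sets without cusps. We use no result from any of these papers.

### Standard facts

We use Sard's theorem, the basic theory of ordinary differential equations, and the following three facts.

**(A) Moving points.** In a connected manifold of dimension at least 2, any finite list of distinct points can be carried to any other such list of the same length by a diffeomorphism isotopic to the identity. (Apply the homogeneity lemma [M, §4] to one point at a time, in the complement of the others.)

**(B) Regular zero sets persist.** Let $0$ be a regular value of a function $v_0$ on a closed manifold. If $v_1$ is sufficiently $C^1$-close to $v_0$, then an isotopy of the manifold carries $v_0^{-1}(0)$ to $v_1^{-1}(0)$. (Indeed, $0$ is a regular value of $(1-t)v_0+tv_1$ for all $t\in[0,1]$.)

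**(C) Genericity.** Generic embeddings of a closed surface are $C^\infty$-dense among all embeddings in $\mathbb R^3$. This follows from the density of stable maps from a surface to the plane [W], [GG]. It is also the background fact on which the definition of fold curves in [H] rests.

## 2. Proof of Theorem 1

**Step 1: choose the circle.** By Sard's theorem, some pair of antipodal unit vectors are both regular values of $n\colon F\to S^2$. After rotating $F$, we may assume that they are $\pm e$. The sets
$$P_+=n^{-1}(e),\qquad P_-=n^{-1}(-e)$$
are then finite. By (A), there is a smooth closed disk $D\subset F$ that contains $P_+$ in its interior and misses $P_-$. Choose a function $u\colon F\to\mathbb R$ that is positive on the interior of $D$, is negative outside $D$, and has $0$ as a regular value.

**Step 2: find an upward field tangent to $F$ exactly along $\partial D$.** Put $n_3=n\cdot e$. For a constant $C>0$, define a vector field along $F$ by
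$$Y=u\,n+C\,(e-n_3\,n).$$
Then
$$Y\cdot n=u,\qquad Y\cdot e=u\,n_3+C\,(1-n_3^2).$$
The function $1-n_3^2$ is nonnegative and vanishes only on $P_+\cup P_-$, where $un_3>0$. It therefore has a positive lower bound on the compact set $\{un_3\le0\}$. Hence $Y\cdot e>0$ on all of $F$ once $C$ is large.

Fix such a $C$ and write $Y/(Y\cdot e)=(V,1)$, where $V\colon F\to\mathbb R^2$. Extend $V$ to a compactly supported smooth map $\mathbb R^3\to\mathbb R^2$. The field $X=(V,1)$ on $\mathbb R^3$ satisfies
$$X\cdot n=\frac{u}{Y\cdot e}\quad\text{on }F. \tag{1}$$
So $X$ is tangent to $F$ exactly along $\partial D$.

**Step 3: straighten the field.** For $s\in[0,1]$ and $q\in\mathbb R^2$, solve
$$\frac{\partial\varphi_s}{\partial z}(q,z)=s\,V\bigl(\varphi_s(q,z),z\bigr),\qquad \varphi_s(q,0)=q.$$
Since $V$ has compact support, the solutions exist for all $z\in\mathbb R$. Each $\varphi_s(\cdot,z)$ is a diffeomorphism of $\mathbb R^2$, whose inverse is found by solving the equation backwards. Thus
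$$\Phi_s(q,z)=\bigl(\varphi_s(q,z),z\bigr)$$
is a smooth family of diffeomorphisms of $\mathbb R^3$, with
$$\Phi_0=\mathrm{id},\qquad d\Phi_1(e)=X\circ\Phi_1. \tag{2}$$
The surface $F'=\Phi_1^{-1}(F)$ is isotopic to $F$. By (2), $e$ is tangent to $F'$ at $p$ if and only if $X$ is tangent to $F$ at $\Phi_1(p)$. So $\Sigma(F')$ is the boundary of the disk $\Phi_1^{-1}(D)\subset F'$.

**Step 4: make the surface generic.** Normalizing $(d\Phi_1)^{\mathsf T}(n\circ\Phi_1)$ gives a unit normal $n'$ to $F'$. By (1) and (2), $n'\cdot e$ is the product of $u\circ\Phi_1$ and a smooth positive function. So $0$ is a regular value of $n'\cdot e$.

By (C), an arbitrarily $C^2$-small perturbation makes $F'$ generic. A small enough perturbation stays in the isotopy class and changes $n'\cdot e$ by a $C^1$-small amount. By (B), the fold set is still a single circle bounding a disk in the surface. That disk is smoothly embedded in $\mathbb R^3$, so the circle is unknotted. $\qquad\blacksquare$

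## 3. All possible fold sets

The construction in Steps 2 and 3 needs only that $u$ is positive on $P_+$ and negative on $P_-$. It therefore proves more.

Call a subset $\Gamma$ of a closed manifold $F$ *dividing* if $\Gamma=u_0^{-1}(0)$ for a function $u_0$ that has $0$ as a regular value and takes both signs on every component of $F$.

**Theorem 2.** *Let $F\subset\mathbb R^{m+1}$ be a closed hypersurface, not necessarily connected, with $m\ge2$. Let $\pi\colon\mathbb R^{m+1}\to\mathbb R^m$ forget the last coordinate.*

1. *For every dividing set $\Gamma\subset F$, there is an embedding $f\colon F\to\mathbb R^{m+1}$, isotopic to the inclusion, such that the singular set of $\pi\circ f$ is exactly $\Gamma$.*
2. *When $m=2$, the embedding $f$ can be chosen generic. Conversely, the fold set of every generic embedding is dividing.*

*Proof.* Let $e$ be the last basis vector, and let $\Gamma=u_0^{-1}(0)$ as in the definition. Rotate as in Step 1, so that $P_\pm$ are finite. By (A), applied to each component, there is a diffeomorphism $\psi$ of $F$, isotopic to the identity, such that $u=u_0\circ\psi$ is positive on $P_+$ and negative on $P_-$.

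Apply Steps 2 and 3 to this $u$, with $\mathbb R^m$ in place of $\mathbb R^2$. If $m=2$, also perturb as in Step 4. We obtain an embedding $f_1$, isotopic to the inclusion, such that the singular set of $\pi\circ f_1$ is $\chi(\Gamma)$ for some diffeomorphism $\chi$ of $F$ isotopic to the identity. Take $f=f_1\circ\chi$.

For the converse, give each component of a generic surface its outward normal. The function $n\cdot e$ equals $1$ at a highest point of each component and $-1$ at a lowest point. It is also the Jacobian of the projection. The normal forms $(x,y^2)$ and $(x,xy+y^3)$ of a fold and a cusp have Jacobians $2y$ and $x+3y^2$. Both have $0$ as a regular value, and hence so does $n\cdot e$. $\qquad\blacksquare$

Thus the links that occur as full fold sets of generic surfaces isotopic to $F\subset\mathbb R^3$ are, up to isotopy, exactly the dividing sets of $F$. For example, a surface with $k$ components can be isotoped so that its fold set is a $k$-component unlink, and no smaller number of components is possible.

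Likewise, for $m\ge 2$, every closed connected hypersurface in $\mathbb R^{m+1}$ can be isotoped so that its singular set is one $(m-1)$-sphere bounding a ball in the hypersurface. This gives a higher-dimensional analogue of the kind asked for in [H, §4.1, Question 4].

## 4. The $\delta$ invariant

Hass's second theorem concerns isotopies that keep a given curve fixed. We first recall his definitions.

For a simple closed curve $\gamma$ on a surface $S\subset\mathbb R^3$ with unit normal $n_S$, let $\lambda(\gamma,S)$ be the linking number of $\gamma$ with its push-off along $n_S$. This number does not depend on the sign of $n_S$, and it is invariant under ambient isotopy.

The curve $\gamma$ is a *potential fold curve* if it is a fold curve of some embedded annulus $A$. Its vertical tangencies are then isolated, and the line field $\nu$ perpendicular to both $\dot\gamma$ and $e$ extends continuously across them. The *writhe* $w(\gamma)$ is half the total linking number of $\gamma$ with its push-offs in both directions along $\nu$. For $\gamma\subset F$, set
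$$\delta(\gamma,F)=\lambda(\gamma,F)-w(\gamma).$$
As in [H], being a fold curve of a surface is understood here as a condition on a neighborhood of $\gamma$ in that surface.

**Theorem 3 (Hass [H, Theorem 7]).** *Let $\gamma\subset F$ be a potential fold curve. There is an ambient isotopy $H_t$ fixing $\gamma$, with $H_0=\mathrm{id}$, such that $\gamma$ is a fold curve of $H_1(F)$ if and only if $\delta(\gamma,F)=0$.*

Our proof of necessity is Hass's. For sufficiency, he classifies annuli in a solid torus by an innermost-disk argument. We replace this by two explicit isotopies, as in the usual proof that tubular neighborhoods are unique.

*Proof.* If $\gamma$ is a fold curve of $S$, then $n_S$ is perpendicular to $\dot\gamma$ and $e$. It therefore spans $\nu$ away from the vertical tangencies, and hence everywhere by continuity. So $w(\gamma)=\lambda(\gamma,S)$. Taking $S=H_1(F)$ proves necessity. Taking $S=A$ gives
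$$\delta(\gamma,F)=\lambda(\gamma,F)-\lambda(\gamma,A). \tag{3}$$

Now suppose that $\delta(\gamma,F)=0$. Parametrize $\gamma$ by arc length, and identify its normal planes with $\mathbb C$ using the frame $(n_F,\dot\gamma\times n_F)$. This identifies a tubular neighborhood of $\gamma$ with $\gamma\times\{|\zeta|<\varepsilon\}$, and makes $n_A$ a map $\gamma\to S^1$. A full turn of a normal field changes the linking number of its push-off by one. So, by (3), this map has degree zero, and $n_A=\exp(i\theta)$ for a smooth function $\theta\colon\gamma\to\mathbb R$.

Choose a function $\rho$ on $[0,\varepsilon]$ equal to $1$ near $0$ and to $0$ near $\varepsilon$. The formula
$$R_t(p,\zeta)=\bigl(p,\ \exp\bigl(i\,t\,\theta(p)\,\rho(|\zeta|)\bigr)\,\zeta\bigr),$$
extended by the identity, defines an ambient isotopy fixing $\gamma$. The surface $G=R_1(F)$ is tangent to $A$ along $\gamma$.

Use coordinates $(a,r)\mapsto a+r\,n_A(a)$ near $\gamma$, with $a\in A$. By the tangency and the inverse function theorem, $G$ is a graph $r=h(a)$ near $\gamma$, with $h|_\gamma=0$. Multiply the vector field $-h(a)\,\partial_r$ by a cutoff function that equals $1$ near $\gamma$ and has compact support where the field is defined. Its flow fixes $\gamma$. For $0\le t\le1$ and points sufficiently close to $\gamma$, the flow is
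$$(a,r)\longmapsto\bigl(a,\ r-t\,h(a)\bigr).$$
At time one it carries a neighborhood of $\gamma$ in $G$ onto a neighborhood of $\gamma$ in $A$. So $\gamma$ is a fold curve of the resulting surface. $\qquad\blacksquare$
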